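\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}_p}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sZ}{\mathscr{Z}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof. }}

\begin{document}

\title{Eigenvarieties without Fredholm determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hansen's existence theorem for the eigenvariety
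attached to the overconvergent cohomology of a reductive group. For a
controlling operator $U$, the cohomology of the cone of $1-XU$ is a coherent
sheaf on the product of weight space with the affine line, and the eigenvariety
is the spectrum of the Hecke algebra acting on this sheaf. Its relation with
slope decompositions comes from one identity for the shift operator on power
series, and its local finiteness from the pigeonhole principle. We use no
Fredholm determinants, no Riesz theory, and no theorem on coverings of Fredholm
hypersurfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overconvergent cohomology and its eigenvariety}

Coleman and Mazur \cite{CM} assembled the $p$-adic families of modular forms
found by Hida \cite{Hid} and Coleman \cite{Col} into a single rigid analytic
curve. For a general reductive group, the role of overconvergent modular forms is
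played by the overconvergent cohomology of Ash and Stevens \cite{AS}. Urban
\cite{Urb} built eigenvarieties from it for groups with discrete series, and
Hansen \cite{Han} did so with no hypothesis at infinity. This article gives an
elementary proof of Hansen's theorem.

We need some notation to state it. Let $F$ be a number field, let $\mathbf{H}/F$
be a connected reductive group which splits at every place $v|p$, and put
$\G=\mathrm{Res}_{F/\Q}\mathbf{H}$. Split integral models and Borel pairs at the
places $v|p$ give, by restriction of scalars, group schemes $G\supset B=TN$ over
$\Z_p$. Let $I\subset G(\Z_p)$ be the corresponding Iwahori subgroup. Fix an open
compact subgroup $K^p\subset\G(\mathbf{A}_f^p)$, and put
\[
K=K^pI,\qquad Y=\G(\Q)\backslash\G(\mathbf{A})/K_\infty^\circ K,
\]
where $K_\infty\subset\G(\mathbf{R})$ is maximal compact modulo the center. Let
$Z\subset T(\Z_p)$ be the image of $Z_{\G}(\Q)\cap K$. The weight space $\sW$ is
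the rigid space of continuous characters of $T(\Z_p)$ trivial on $Z$. A weight
$\lambda\in\sW(\Qbar)$, with residue field $k_\lambda$, determines a module of
locally analytic distributions $\sD_\lambda$ and a local system on $Y$. An
affinoid open $\Omega\subset\sW$ likewise determines $\sD_\Omega$. The
definitions are recalled in \S2.2.

Fix uniformizers $\varpi_v$ for $v|p$. Let $\Lambda\subset T(\Q_p)$ be the monoid
of elements $t=(\mu_v(\varpi_v))_{v|p}$ with each $\mu_v$ an antidominant
cocharacter. The operators $U_t=[ItI]$ satisfy $U_tU_{t'}=U_{tt'}$. We call $U_t$
a \emph{controlling operator} if every $\mu_v$ is strictly antidominant; any
controlling operator then divides a power of any other. Let $\T$ be the
commutative $\Q_p$-algebra obtained by tensoring $\Q_p[U_t:t\in\Lambda]$ with the
spherical Hecke algebras at the places where $K^p$ is hyperspecial.

\head{Definition 1.1.1.} \emph{A homomorphism of $\Q_p$-algebras
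$\phi:\T\to\Qbar$ is a} finite-slope eigenpacket of weight $\lambda$ \emph{if it
is the system of eigenvalues of a nonzero vector in
$H^*(Y,\sD_\lambda)\otimes_{k_\lambda}\Qbar$, and is nonzero on one (equivalently,
every) controlling operator. We write $k_\phi$ for the field generated by
$k_\lambda$ and $\phi(\T)$.}

\head{Theorem 1.1.2 (Hansen).} \emph{There is a canonical separated rigid space
$\sX$, carrying a morphism $w:\sX\to\sW$, a homomorphism
$\phi_{\sX}:\T\to\sO(\sX)$ and a graded coherent sheaf $\sM^\dagger$, with the
following properties. Here $U=U_t$ is any controlling operator, and $\phi_x$
denotes the value of $\phi_{\sX}$ at a point $x$.}
\begin{description}
\item[i.] \emph{The fibers of $w$ are discrete, and $w$ is finite locally on
$\sX$. More precisely, $\sX$ has an admissible covering by affinoids of the form
\[
\sX_{\Omega,h}=\{x: w(x)\in\Omega,\ v_p(\phi_x(U))\le h\},
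\]
with $\Omega\subset\sW$ an affinoid open and $h\in\Q$, such that
$\sX_{\Omega,h}\to\Omega$ is finite.}
\item[ii.] \emph{For each $\lambda\in\sW(\Qbar)$, the map $x\mapsto\phi_x$ is a
bijection from the points of $\sX(\Qbar)$ above $\lambda$ to the finite-slope
eigenpackets of weight $\lambda$. The residue field of $x$ is $k_{\phi_x}$.}
\item[iii.] \emph{The sheaf $\sM^\dagger$ interpolates overconvergent cohomology.
Namely, the covering in} i. \emph{can be chosen so that, for each of its members
and each $\lambda\in\Omega(\Qbar)$, the modules $H^*(Y,\sD_\Omega)$ and
$H^*(Y,\sD_\lambda)$ have slope-$\le h$ decompositions, and there are a canonical
isomorphism and a spectral sequence, both Hecke-equivariant,
\[
\sM^\dagger(\sX_{\Omega,h})\cong H^*(Y,\sD_\Omega)_{\le h},\qquad
E_2^{i,j}=\Tor_{-i}^{\sO(\Omega)}\bigl(H^j(Y,\sD_\Omega)_{\le h},k_\lambda\bigr)
\Rightarrow H^{i+j}(Y,\sD_\lambda)_{\le h}.
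\]
The ring $\sO(\sX_{\Omega,h})$ is the image of $\sO(\Omega)\otimes\T$ in the
endomorphisms of $H^*(Y,\sD_\Omega)_{\le h}$.}
\item[iv.] \emph{There are a canonical closed subspace
$\sZ_t\subset\sW\times\mathbb{A}^1$ and a finite morphism $\sX\to\sZ_t$ whose
composite with the projection to $\sW$ is $w$.}
\end{description}

This is Theorem 1.1.2 of \cite{Han}. We have spelled out the meaning of
interpolation in iii. as in \S4.3 of that paper; the spectral sequence is its
Theorem 1.1.3.

Here is the plan of the proof. Let $X$ be the coordinate on $\mathbb{A}^1$.
Truncation of Taylor series shows that the cone of $1-XU$, acting on cochains
with values in distributions, has coherent cohomology on $\sW\times\mathbb{A}^1$.
The Hecke algebra acts on this sheaf, and $\sX$ is its relative spectrum. Next,
let $S$ be the backward shift on power series in $X$. The identity
\[
S\circ(1-XU)=S-U
\]
gives a long exact sequence whose terms are $H^*(Y,\sD_\Omega)$, the sections of
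our sheaf over $\Omega\times\{|X|\le p^h\}$, and a module on which $U$ acts as
$S$. If a suitable polynomial kills the sections, this sequence splits, and the
splitting is the slope-$\le h$ decomposition. Counting the corners of a Newton
polygon shows that enough such polynomials exist.

Several remarks will place this argument among the earlier ones.
\begin{itemize}
\item Hansen forms a Fredholm determinant on an auxiliary complex of Banach
modules and applies the Riesz theory of Coleman and Buzzard \cite{Col,Buz}. He
then removes the dependence on the radius of analyticity, dualizes, and glues
along the admissible covering of the Fredholm hypersurface constructed in
\cite[\S4]{Buz}. Johansson and Newton \cite{JN} streamline this by working with
orthonormalizable modules of distributions, but keep the determinant, the Riesz
theory and the covering theorem. See \cite{Lud,New} for accounts of this method.
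\item The closest precedent is the work of Tarrach \cite{Tar}. Building on
Kohlhaase and Schraen \cite{KS}, he takes derived eigenquotients of
overconvergent homology and, by a spectral theorem for compact operators, obtains
coherent sheaves directly on a space of characters. Emerton \cite{Eme} and Fu
\cite{Fu} obtain such sheaves from Jacquet modules. So the idea of defining the
sheaf globally from the outset is not ours. Tarrach returns to Fredholm
hypersurfaces in order to study the resulting spaces; here Lemmas 2.3.3 and 3.2.1
take their place.
\item Splitting a compact operator into a small part and a part of finite rank is
E.~Schmidt's classical device, familiar in rigid geometry from \cite{Kie}. The
finiteness of cones of operators $1-f$, with $f$ of trace class, is a theme of
\cite{CS}. We perform the splitting on the Fr\'echet module of distributions
itself, so that cohomology with Banach coefficients never appears.
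\item Lifting $U$ to a finite complex is an idea of Ash \cite{AS}. The use of the
shift to prove Weierstrass division is classical \cite[\S7.1]{Was}, and Newton
polygons also underlie the covering theorems of \cite{Col,Buz,AIP}. The deduction
of ii. from the spectral sequence is Hansen's argument.
\end{itemize}

\subsection{Notation and conventions}

Unadorned tensor products are over $\Q_p$, and $|p|=p^{-1}$. Bounded $R$-linear
maps are denoted by $\mathcal{L}_R(-,-)$. For an endomorphism $a$ of a complex
$C$, we let $\Cone(a\,|\,C)$ have terms $C^{i+1}\oplus C^i$ and differential
$(x,y)\mapsto(-dx,ax+dy)$. The endomorphism $a$ of this cone is null-homotopic,
so it vanishes on cohomology.

Apart from the definitions of the objects in the theorem, we use the finiteness
theorem of Borel and Serre quoted in \S2.1 and the following basic rigid geometry
\cite{BGR}. An affinoid algebra $A$ is noetherian. The map
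$A\to A\langle X\rangle$ and restriction to an affinoid subdomain are flat, and
$M\otimes_AA\langle X\rangle=M\langle X\rangle$ for finite $M$. If $A$ is
reduced, so are its affinoid subdomains, and its supremum norm is a complete norm
defining its topology. A coherent sheaf of algebras has a relative spectrum,
finite over the base. Finally, $\sW$ is smooth and separated, and is admissibly
covered by an increasing sequence of affinoids.

\section{Background}

Put $\Delta=I\Lambda I$. This is a monoid, with $ItI\cdot It'I=Itt'I$. Until
\S4.3 we fix a controlling operator $U=U_t$.

\subsection{Cochains and Hecke operators}

A \emph{coefficient module} is a $\Q_p$-vector space $E$ with a left action of
$\Delta$ for which $Z$ acts trivially. Let $C_\bullet$ be the complex of rational
singular chains on $\G(\mathbf{A})/K_\infty^\circ$. The monoid
$\G(\mathbf{A}_f^p)\times\Delta$ acts on the $\G(\Q)$-invariant linear maps
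$c:C_\bullet\to E$ by $(\delta c)(\sigma)=\delta_p\,c(\sigma\delta)$. Let
$C^\bullet(E)$ be the complex of $K$-invariants for this action. A double coset
$\coprod_j\delta_jK$ acts on it by $\sum_j\delta_j$. Thus $C^\bullet(E)$ is a
complex of $\T$-modules, and its cohomology is the Hecke module $H^*(Y,E)$.

All our constructions are made with this canonical complex. The standard finite
model below is needed only in the proof of Proposition 3.1.1.

\head{Lemma 2.1.1.} \emph{There are a bounded complex
$C^\bullet_{\mathrm{BS}}(E)$ and mutually inverse homotopy equivalences
$f:C^\bullet(E)\to C^\bullet_{\mathrm{BS}}(E)$ and
$g:C^\bullet_{\mathrm{BS}}(E)\to C^\bullet(E)$, with all maps and homotopies
natural in $E$, such that $C^i_{\mathrm{BS}}(E)=e_iE^{n_i}$ for an idempotent
matrix $e_i$ over $\Q[I/Z]$. In degree $i$, the operator $\tilde U=fUg$ is given
by a matrix $\tilde U_i=e_i\tilde U_ie_i$, independent of $E$, whose entries are
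$\Q$-linear combinations of elements of $ItI$.}

\pf The path components of $\G(\mathbf{A})/K_\infty^\circ$ are copies of the
contractible symmetric space $D_\infty$, and they form finitely many orbits under
$\G(\Q)\times K$. The stabilizer of a component is an arithmetic subgroup of
$\G(\Q)$, whose intersection with $Z_{\G}(\Q)$ acts trivially on both the
component and $E$. Hence $C^\bullet(E)$ is a finite sum of complexes
$\mathrm{Hom}_{\Q[\Gamma]}(C_\bullet(D_\infty),E)$, where $\Gamma$ is an
arithmetic subgroup of the adjoint group, acting on $E$ through $I/Z$. Since
$\Gamma$ acts on $D_\infty$ with finite stabilizers, $C_\bullet(D_\infty)$ is a
projective resolution of $\Q$ over $\Q[\Gamma]$.

By \cite[\S11.1]{BS}, some subgroup $\Gamma'$ of finite index in $\Gamma$ has a
finite classifying complex. Resolve $\Q$ step by step by finite free
$\Q[\Gamma]$-modules. By Schanuel's lemma over $\Q[\Gamma']$, every syzygy is
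finitely generated, and a sufficiently high one is projective over
$\Q[\Gamma']$, hence over $\Q[\Gamma]$ by averaging. We obtain a bounded
resolution by finite projective modules. It is homotopy equivalent to
$C_\bullet(D_\infty)$, and this gives $C^\bullet_{\mathrm{BS}}$, $f$ and $g$.

Each value of a cochain $g(y)$ is a finite $\Q[I]$-linear combination of the
coordinates of $y$, and each coordinate of $f(c)$ is the value of $c$ on a fixed
chain. The formula for $U$ now gives the last assertion. $\square$

\subsection{Locally analytic distributions}

Let $\Nb$ be the unipotent group opposite to $N$. The root subgroups give an
isomorphism of $\Z_p$-schemes $\psi:\mathbb{A}^d\to\Nb$, under which conjugation
by $T(\Q_p)$ is linear. For $s\ge1$, the congruence subgroup of level $p^s$ in
$\Nb(\Z_p)$ is $\Nb^s=\psi(p^s\Z_p^d)$, and $I=\Nb^1T(\Z_p)N(\Z_p)$.

We recall the definitions of \cite{AS,Han}. Let $R$ be an affinoid algebra
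\emph{over $\sW$}, that is, one equipped with a continuous character
$\chi:T(\Z_p)\to R^\times$ trivial on $Z$. Let $\sA_R^s$ consist of the functions
$f:\Nb^1\to R$ such that $f(x\psi(p^sz))$ lies in
$R\langle z_1,\dots,z_d\rangle$ for every $x\in\Nb^1$. The Gauss norm of this
series depends only on the coset $x\Nb^s$, and its maximum $\|f\|_s$ makes
$\sA_R^s$ a Banach module. Extend $f$ to $I$ by $f(x\tau n)=\chi(\tau)f(x)$, for
$\tau\in T(\Z_p)$ and $n\in N(\Z_p)$. For $s$ at least some $s_0=s_0(\chi)$, the
monoid $\Delta$ acts on $\sA_R^s$ on the right by bounded operators: $I$ acts by
left translation, and $\delta\in\Lambda$ acts by
$(f\delta)(x)=f(\delta x\delta^{-1})$ for $x\in\Nb^1$. The dual
\[
\sD_R=\varprojlim_s\mathcal{L}_R(\sA_R^s,R)
\]
is a coefficient module. It is $\sD_\Omega$ for $R=\sO(\Omega)$, and
$\sD_\lambda$ for $R=k_\lambda$. If $R'$ is an affinoid $R$-algebra, then
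$\sA^s_{R'}=\sA^s_R\widehat\otimes_RR'$, and therefore
\begin{equation}\label{dual}
\sD_{R'}=\varprojlim_s\mathcal{L}_R(\sA_R^s,R').
\end{equation}

\head{Lemma 2.2.1.} \emph{Let $\nu$ be an $n\times n$ matrix whose entries are
$R$-linear combinations of elements of $ItI$. There are integers $m\ge1$ and
$r\ge0$ such that, for every affinoid $R$-algebra $R'$,
\[
1-\nu^m=\theta-\beta\alpha\quad\text{on }\sD_{R'}^n,
\]
where $\theta$ is an automorphism, $\alpha:\sD_{R'}^n\to R'^r$ and
$\beta:R'^r\to\sD_{R'}^n$. The three maps are $R'$-linear and natural in $R'$.}

\pf Since $U_t$ is controlling, we can choose $m$ with
$t^m\Nb^st^{-m}\subset\Nb^{s+1}$ for all $s$. (If $p$ is unramified in $F$, then
$m=1$ will do.) Write $\sA^s$ for $(\sA_R^s)^n$. The entries of $\nu^m$ are
combinations of elements of $It^mI$. So by \eqref{dual}, $\nu^m$ is the transpose
of an operator $u$ on $\bigcup_s\sA^s$ which maps $\sA^{s+1}$ boundedly into
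$\sA^s$ for every $s\ge s_0$.

Fix representatives $x$ for $\Nb^1/\Nb^{s_0+1}$ and an integer $k\ge1$. Define
$\pi f$ by replacing each function $z\mapsto f(x\psi(p^{s_0+1}z))$ with its Taylor
polynomial of degree $<k$ at the origin. The operator $\pi$ is bounded on every
$\sA^s$, and takes values in the finite free submodule $L\subset\sA^{s_0+1}$ of
functions given on each coset by such a polynomial. Substituting $pz$ for $z$
multiplies a monomial of degree $j$ by $p^j$, so
\[
\|f-\pi f\|_{s_0+1}\le p^{-k}\|f\|_{s_0}\qquad(f\in\sA^{s_0}).
\]
Take $k$ so large that $\varepsilon=(1-\pi)u$ has norm $<1$ on $\sA^{s_0+1}$.

For every $s>s_0$, the operator $\varepsilon$ still maps $\sA^{s+1}$ boundedly
into $\sA^s$. Hence a power of $\varepsilon$ maps $\sA^s$ boundedly into
$\sA^{s_0+1}$, and $\sum_j\varepsilon^j$ converges in operator norm on $\sA^s$.
Thus $1-\varepsilon$ is an automorphism of each of these Banach modules. Now
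$1-u=(1-\varepsilon)-\pi u$, and $\pi u$ factors through $L\cong R^r$. Applying
$\varprojlim_s\mathcal{L}_R(-,R')$ gives the lemma. $\square$

\subsection{Power series and slopes}

Let $A$ be a reduced affinoid algebra with its supremum norm, and let $h\in\Q$.
Write $\mathbb{B}_h$ for the disc $|X|\le p^h$. The ring of functions on
$\Sp A\times\mathbb{B}_h$ is
\[
A_h=\Bigl\{\sum_{i\ge0}a_iX^i:|a_i|p^{ih}\to0\Bigr\},\qquad
\Bigl\|\sum a_iX^i\Bigr\|=\max_i|a_i|p^{ih}.
\]
The \emph{shift} $S(\sum a_iX^i)=\sum a_{i+1}X^i$ is an $A$-linear operator on
$A_h$ of norm at most $p^{-h}$. Its kernel is $A$, and $S(Xf)=f$.

A monic polynomial $Q=X^n+q_1X^{n-1}+\dots+q_n\in A[X]$ has \emph{slope $\le h$}
if $\|Q\|\le p^{nh}$. Equivalently, at every point of $\Sp A$ its roots lie in
$\mathbb{B}_h$. Products of such polynomials again have slope $\le h$. Put
$Q^*(X)=1+q_1X+\dots+q_nX^n$, so that
\begin{equation}\label{toeplitz}
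Q^*(S)f=S^n(Qf)\qquad(f\in A_h).
\end{equation}
The next definition is that of \cite{AS}, with polynomials normalized to be monic.

\head{Definition 2.3.1.} \emph{A} slope-$\le h$ decomposition \emph{of an
$A[U]$-module $H$ is a decomposition $H=H_{\le h}\oplus H_{>h}$ of $A[U]$-modules
such that $H_{\le h}$ is finite over $A$ and killed by $Q^*(U)$ for some $Q$ of
slope $\le h$, while $Q^*(U)$ is bijective on $H_{>h}$ for every $Q$ of slope
$\le h$.}

\medskip
The summands are the union of the kernels and the intersection of the images of
the operators $Q^*(U)$. So they are unique, and stable under every
$A[U]$-endomorphism of $H$.

\head{Lemma 2.3.2.} \emph{If $Q$ has degree $n$ and slope $\le h$, then $Q^*(S)$
is an automorphism of the Banach module $A_h$. Moreover, $A_h/QA_h$ is spanned
over $A$ by $1,X,\dots,X^{n-1}$.}

\pf The operator $\eta=1-Q^*(S)$ has norm at most $1$ and lowers the degree of
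every nonzero polynomial. Polynomials are dense, so $\eta^jf\to0$ for all
$f\in A_h$. Thus $f\mapsto\sum_j\eta^jf$ is a bounded inverse of $Q^*(S)$. By
\eqref{toeplitz}, for any $f$ we can now solve $S^n(Qg)=S^nf$, and then $f-Qg$ is
a polynomial of degree $<n$. $\square$

\head{Lemma 2.3.3.} \emph{Let $h_0\in\Q$, and let $P\in A_{h_0+1}$ have constant
term $1$. Then $\Sp A$ is a finite union of affinoid subdomains $\Sp A'$, for
each of which there is a rational $h\in(h_0,h_0+1)$ such that the ideal $PA'_h$
contains a monic polynomial of slope $\le h$.}

\pf Write $P=\sum a_iX^i$, and choose $\ell$ with $|a_i|p^{i(h_0+1)}<1$ for all
$i>\ell$. Divide $[h_0,h_0+1]$ into $\ell+1$ closed intervals of equal length.
For such an interval $J=[h_-,h_+]$ and for $0\le n\le\ell$, put
\[
\Omega_{n,J}=\bigl\{x\in\Sp A:\ |a_i(x)|p^{ie}\le|a_n(x)|p^{ne}
\text{ for }0\le i\le\ell\text{ and }e\in\{h_-,h_+\}\bigr\}.
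\]
The conditions with $i=0$ define a Laurent domain on which $a_n$ is a unit, and
the others define a Weierstrass domain inside it. So $\Omega_{n,J}$ is an
affinoid subdomain. For a given $x$, the piecewise linear function
$e\mapsto\min_{i\le\ell}(v_p(a_i(x))-ie)$ has at most $\ell$ corners. One of our
intervals therefore has no corner in its interior, and a single index $n$ attains
the minimum throughout that interval. Hence the $\Omega_{n,J}$ cover $\Sp A$.

Let $\Omega_{n,J}=\Sp A'$ be nonempty, and let $h$ be the midpoint of $J$. In
$A'$ we have
\[
|a_i/a_n|\,p^{ih}<p^{nh}\qquad\text{for all }i\ne n.
\]
For $i<n$ this follows from the condition at $h_-$, and for $n<i\le\ell$ from the
condition at $h_+$. For $i>\ell$ it follows from $|a_i|p^{ih}<1$ and
$|1/a_n|\le p^{nh}$. Thus $\|P/a_n-X^n\|<p^{nh}$ in $A'_h$. The operator
$f\mapsto S^n(fP/a_n)$ then differs from the identity by an operator of norm
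$<1$, so it is an isometric automorphism. Let $f$ be the preimage of $1$. Then
$Q=fP/a_n$ satisfies $S^nQ=1$ and $\|Q\|\le p^{nh}$. In other words, $Q$ is monic
of degree $n$ and has slope $\le h$. $\square$

\section{Overconvergent cohomology}

For an affinoid algebra $R$ over $\sW$ and an element $b\in R$, set
\[
\sK(R,b)=\Cone\bigl(1-bU\,|\,C^\bullet(\sD_R)\bigr),\qquad
M^*(R,b)=\bigoplus_iH^i(\sK(R,b)).
\]
The first is a complex of $R\otimes\T$-modules. On the second we have $bU=1$.

\subsection{Finiteness and base change}

\head{Proposition 3.1.1.} \emph{The $R$-module $M^*(R,b)$ is finite. For every
affinoid $R$-algebra $R'$, the natural map
$\sK(R,b)\otimes_R^{\mathbf{L}}R'\to\sK(R',b)$ is a quasi-isomorphism.}

\pf Neither assertion involves the action of $\T$. In the notation of Lemma
2.1.1, $fU$ is naturally homotopic to $\tilde Uf$. We may therefore replace $\sK$
by the cone of $1-b\tilde U$ on $C^\bullet_{\mathrm{BS}}$, compatibly with
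$R\to R'$. Filter the bounded complex $C^\bullet_{\mathrm{BS}}$ by degree. Up to
shift, the graded pieces of the cone are direct summands of two-term complexes
\[
\sD_R^n\xrightarrow{\ 1-\nu\ }\sD_R^n,\qquad \nu=b\tilde U_i,\quad n=n_i,
\]
so it suffices to prove both assertions for these. Write
$1-\nu^m=\theta-\beta\alpha$ as in Lemma 2.2.1.

The kernel of $1-\nu^m$ lies in $\theta^{-1}\beta(R^r)$, and its cokernel is
generated by $\beta(R^r)$. Both are therefore finite. Since $1-\nu$ divides
$1-\nu^m$ in $R[\nu]$, its kernel and cokernel are finite too.

For base change, let $L_\bullet\to R'$ be a resolution by free $R$-modules, and
let $\mathscr{C}$ be the cone of $\sD_R^n\otimes_RL_\bullet\to\sD_{R'}^n$. We
must show that $1-\nu$ is bijective on $H^*(\mathscr{C})$. By naturality, $\theta$
induces an automorphism of $\mathscr{C}$, while $\beta\alpha$ factors through the
cone of $L_\bullet^r\to R'^r$, which is acyclic. So $1-\nu^m$ is bijective on
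$H^*(\mathscr{C})$, and hence so is its factor $1-\nu$. $\square$

\subsection{Slope decompositions}

Let $A$ be a reduced affinoid algebra over $\sW$, and put
\[
H_A^*=H^*(Y,\sD_A),\qquad M^*_{A,h}=M^*(A_h,X).
\]
The inclusions $C^\bullet(\sD_A)\subset C^\bullet(\sD_{A_h})\subset\sK(A_h,X)$
induce a map $\iota:H_A^*\to M^*_{A,h}$. When $A$ is $\sO(\Omega)$ or
$k_\lambda$, we write $\Omega$ or $\lambda$ in its place.

\head{Lemma 3.2.1.} \emph{There is a long exact sequence of $A\otimes\T$-modules
\[
\cdots\to V^{i-1}\xrightarrow{\ \partial\ }H_A^i\xrightarrow{\ \iota\ }
M^i_{A,h}\to V^i\to\cdots
\]
in which $Q^*(U)$ is bijective on $V^*$ for every $Q$ of slope $\le h$.}

\pf The sequence $0\to A\to A_h\xrightarrow{S}A_h\to0$ of Banach $A$-modules is
split by multiplication by $X$. By \eqref{dual}, $S$ therefore induces a
surjective $A\otimes\T$-linear endomorphism of $C=C^\bullet(\sD_{A_h})$ with
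kernel $C^\bullet(\sD_A)$. Since $S\circ(1-XU)=S-U$, the map
$(x,y)\mapsto(x,Sy)$ gives an exact sequence of complexes
\[
0\to C^\bullet(\sD_A)\to\Cone(1-XU\,|\,C)\to\Cone(S-U\,|\,C)\to0.
\]
Let $V^*$ be the cohomology of the last term. On $V^*$ we have $U=S$, so
$Q^*(U)=Q^*(S)$. By Lemma 2.3.2, $Q^*(S)$ is already an automorphism of the
complex $\Cone(S-U\,|\,C)$. $\square$

\head{Definition 3.2.2.} \emph{The pair $(A,h)$ is} adapted \emph{if $M^*_{A,h}$
is killed by a monic polynomial $Q_0\in A[X]$ of slope $\le h$.}

\head{Proposition 3.2.3.} \emph{If $(A,h)$ is adapted, then $H_A^*$ has a
slope-$\le h$ decomposition, and $\iota$ induces an isomorphism
$(H_A^*)_{\le h}\cong M^*_{A,h}$. The algebras $A\otimes\T$ and $A_h\otimes\T$
have the same image in $\mathrm{End}(M^*_{A,h})$.}

\pf Since $XU=1$ on $M^*_{A,h}$, this module is killed by $q=Q_0^*(U)$. But $q$
is bijective on $V^*$. So the maps $M^i_{A,h}\to V^i$ vanish, leaving exact
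sequences
\[
0\to V^{i-1}\to H_A^i\to M^i_{A,h}\to0.
\]
By the snake lemma, $\ker(q\,|\,H_A^i)$ maps isomorphically onto $M^i_{A,h}$,
which is finite over $A$ by Proposition 3.1.1 and Lemma 2.3.2. Thus
$H_A^i=\ker q\oplus V^{i-1}$ is a slope-$\le h$ decomposition.

By Lemma 2.3.2 again, $A_h$ and $A[X]$ have the same image in
$\mathrm{End}(M^*_{A,h})$. There $X=U^{-1}$ is a polynomial in $U$ over $A$,
because $Q_0^*(U)=0$ and $Q_0^*$ has constant term $1$. $\square$

\subsection{Specialization to a weight}

\head{Proposition 3.3.1.} \emph{Let $(\Omega,h)$ be adapted, and let
$\lambda\in\Omega(\Qbar)$. Then $(\lambda,h)$ is adapted, and there is a
Hecke-equivariant spectral sequence
\[
E_2^{i,j}=\Tor_{-i}^{\sO(\Omega)}(M^j_{\Omega,h},k_\lambda)
\Rightarrow M^{i+j}_{\lambda,h}.
\]
A maximal ideal $\mathfrak{M}$ of $\sO(\Omega)\otimes\T$ above $\lambda$ lies in
the support of $M^*_{\Omega,h}$ if and only if it lies in the support of
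$M^*_{\lambda,h}$.}

\pf Put $A=\sO(\Omega)$. The algebra $A_h$ is flat over $A$, and
$A_h\otimes_Ak_\lambda=(k_\lambda)_h$. So Proposition 3.1.1 gives a
quasi-isomorphism
$\sK(A_h,X)\otimes_A^{\mathbf{L}}k_\lambda\to\sK((k_\lambda)_h,X)$. Compute the
source with a finite projective resolution of $k_\lambda$ over the regular ring
$A$. This gives the spectral sequence, as one of $A_h\otimes\T$-modules. If $Q_0$
kills $M^*_{\Omega,h}$, then a power of $Q_0$ kills the abutment, so
$(\lambda,h)$ is adapted.

Now localize at $\mathfrak{M}$. If $(M^*_{\Omega,h})_{\mathfrak{M}}=0$, the
abutment vanishes. Otherwise let $j$ be maximal with
$(M^j_{\Omega,h})_{\mathfrak{M}}\ne0$. Then
$(M^j_{\lambda,h})_{\mathfrak{M}}\cong(M^j_{\Omega,h})_{\mathfrak{M}}\otimes_Ak_\lambda$,
which is nonzero by Nakayama's lemma. $\square$

\section{Eigenvarieties}

We now prove Theorem 1.1.2. We construct a space $\sX_t$ with all the required
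properties for the operator $U=U_t$, and then show that it does not depend on $t$.

\subsection{The construction}

Let $\Sp R$ run over the affinoid opens of $\sW\times\mathbb{A}^1$. Restriction
maps between them are flat, so Proposition 3.1.1 says that
$\Sp R\mapsto M^*(R,X)$ is a graded coherent sheaf $\sM$ with an action of $\T$.
Put
\[
\T_R=\mathrm{im}\bigl(R\otimes\T\to\mathrm{End}_R(M^*(R,X))\bigr).
\]
This is a finite commutative $R$-algebra, and its formation commutes with flat
base change. Hence the $\T_R$ form a coherent sheaf of algebras. We define
\[
\sX_t\to\sW\times\mathbb{A}^1
\]
to be its relative spectrum. It is finite over a separated space, and so is
separated. It comes with a projection $w$ to $\sW$, a homomorphism
$\phi_{\sX}:\T\to\sO(\sX_t)$, and a graded coherent sheaf $\sM^\dagger$ given by
the $\T_R$-modules $M^*(R,X)$. The function $\phi_{\sX}(U)$ is a unit with
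inverse $X$, so the preimage of $\Omega\times\mathbb{B}_h$ is the set
$\sX_{\Omega,h}$ of the theorem.

Let $\sZ_t$ be the closed subspace cut out by the annihilator of $\sM$. This
ideal maps to zero in each $\T_R$, so $\sX_t$ is finite over $\sZ_t$. This proves
part iv. Note that $t$ is the only choice made in these definitions.

\subsection{Local pieces and points}

\emph{Proof of parts} i. \emph{and} iii. Let $\Omega_0\subset\sW$ be an affinoid
open and let $h_0\ge0$ be an integer. The element $X$ acts invertibly on the
finite $\sO(\Omega_0)_{h_0+1}$-module $M^*_{\Omega_0,h_0+1}$. By Nakayama's
lemma, this module is killed by a series $P\equiv1\bmod X$. So $P$ kills the
restriction of $\sM$ to $\Omega_0\times\mathbb{B}_{h_0+1}$. By Lemma 2.3.3,
$\Omega_0\times\mathbb{B}_{h_0}$ is contained in a finite union of affinoids
$\Omega\times\mathbb{B}_h$ with $(\Omega,h)$ adapted.

Every affinoid open of $\sW\times\mathbb{A}^1$ lies in some
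$\Omega_0\times\mathbb{B}_{h_0}$. The affinoids $\Omega\times\mathbb{B}_h$ with
$(\Omega,h)$ adapted therefore form an admissible covering of
$\sW\times\mathbb{A}^1$, and their preimages $\sX_{\Omega,h}$ form an admissible
affinoid covering of $\sX_t$. For these pairs, Proposition 3.2.3 gives
\[
\sM^\dagger(\sX_{\Omega,h})=M^*_{\Omega,h}\cong H^*(Y,\sD_\Omega)_{\le h},
\]
and identifies $\sO(\sX_{\Omega,h})$ with the image of $\sO(\Omega)\otimes\T$ in
the endomorphisms of this finite $\sO(\Omega)$-module. In particular,
$\sX_{\Omega,h}$ is finite over $\Omega$. A fiber of $w$ meets each member of the
covering in a finite set, so it is discrete. The remaining assertions of iii.
follow from Proposition 3.3.1, together with Proposition 3.2.3 for
$A=k_\lambda$. $\square$

\medskip\noindent
\emph{Proof of part} ii. Every $\phi_x$ is nonzero on $U$. So fix a weight
$\lambda$ and a homomorphism $\phi:\T\to\Qbar$ with $\phi(U)\ne0$. Choose an
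adapted pair $(\Omega,h)$ such that $\Omega\times\mathbb{B}_h$ contains
$(\lambda,\phi(U)^{-1})$. The image of
\[
\lambda\otimes\phi:\sO(\Omega)\otimes\T\to\Qbar
\]
is a $\Q_p$-subalgebra of $\Qbar$, hence a field, namely $k_\phi$. Its kernel
$\mathfrak{M}$ is thus a maximal ideal.

A point $x$ above $\lambda$ with $\phi_x=\phi$ must lie in $\sX_{\Omega,h}$. By
our description of $\sO(\sX_{\Omega,h})$, there is at most one such point, and
its residue field is $k_\phi$. It exists if and only if $\mathfrak{M}$ lies in
the support of $M^*_{\Omega,h}$. By Proposition 3.3.1, this holds if and only if
$\mathfrak{M}$ lies in the support of $M^*_{\lambda,h}=(H_\lambda^*)_{\le h}$.
As this space is finite-dimensional, the condition means that $\phi$ has an
eigenvector in $(H_\lambda^*)_{\le h}\otimes_{k_\lambda}\Qbar$.

Finally, every $\phi$-eigenvector in $H_\lambda^*\otimes_{k_\lambda}\Qbar$ lies
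in this summand. Indeed, the minimal polynomial $Q$ of $\phi(U)^{-1}$ over
$k_\lambda$ has slope $\le h$, and $Q^*(U)$ kills the eigenvector. So $x$ exists
exactly when $\phi$ is a finite-slope eigenpacket of weight $\lambda$. $\square$

\subsection{Change of controlling operator}

The maps $\iota$ of \S3.2 are compatible as $h$ varies, so they define maps
$\iota:H^*(Y,\sD_\Omega)\to\sM^\dagger(w^{-1}\Omega)$.

\head{Proposition 4.3.1.} \emph{Let $U=U_t$ and $U'=U_{t'}$ be controlling
operators. There is a unique isomorphism
$(\sX_t,\sM^\dagger)\cong(\sX_{t'},\sM^\dagger)$ compatible with $w$,
$\phi_{\sX}$ and $\iota$.}

\pf We use both operators at once. Give $\mathbb{A}^2$ the coordinates $X,X'$.
For an affinoid open $\Sp\tilde R\subset\sW\times\mathbb{A}^2$, the commuting
operators $1-XU$ and $1-X'U'$ on $C^\bullet(\sD_{\tilde R})$ form a square of
complexes, with total complex
\[
\Cone\bigl(1-X'U'\,|\,\sK(\tilde R,X)\bigr).
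\]
By Proposition 3.1.1 and the long exact sequence of a cone, its cohomology
$\tilde M(\tilde R)$ defines a coherent sheaf on $\sW\times\mathbb{A}^2$. As in
\S4.1, the action of $\T$ gives a space $\tilde\sX$, finite over
$\sW\times\mathbb{A}^2$, together with a sheaf and maps $w,\phi_{\sX},\iota$.
This construction is symmetric in $t$ and $t'$, so it suffices to identify
$\tilde\sX$ with $\sX_t$.

Let $\Sp R\subset\sW\times\mathbb{A}^1$ be an affinoid open. Put $M=M^*(R,X)$ and
$\tilde R=R\langle p^jX'\rangle$, with $j$ an integer. By flat base change, the
cohomology of $\sK(\tilde R,X)$ is $M\langle p^jX'\rangle\subset M[[X']]$, on
which $1-X'U'$ is injective. Hence
\[
\tilde M(\tilde R)=M\otimes_{\T_R}\T_R\langle p^jX'\rangle/(1-X'U').
\]
Now $U'$ divides a power of $U$, so it is a unit in $\T_R$. For all large $j$ the
element $p^jU'^{-1}$ is power-bounded, and then
$\T_R\langle p^jX'\rangle/(1-X'U')=\T_R$. So $\tilde M(\tilde R)=M$, and the
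image of $\tilde R\otimes\T$ in its endomorphisms is $\T_R$. As this holds for
all large $j$, the part of $\tilde\sX$ above $\Sp R\times\mathbb{A}^1$ is
$\Sp\T_R$, with the sheaf given by $M$. These identifications are induced by the
natural maps $M\to\tilde M(\tilde R)$. They therefore respect restriction in $R$,
as well as $w$, $\phi_{\sX}$ and $\iota$. This proves existence.

An automorphism respecting these data preserves each $\sX_{\Omega,h}$. For
adapted $(\Omega,h)$, the maps $\sO(\Omega)\otimes\T\to\sO(\sX_{\Omega,h})$ and
$H^*(Y,\sD_\Omega)\to\sM^\dagger(\sX_{\Omega,h})$ are surjective. So the
automorphism is the identity. $\square$

\medskip
We may thus write $\sX$ for any of the spaces $\sX_t$. This completes the proof
of Theorem 1.1.2.

\subsection{Comparison with Hansen's space}

We close by checking that $\sX$ is the space constructed in \cite{Han}. This is
not needed for the theorem.

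\head{Proposition 4.4.1.} \emph{If $H^*(Y,\sD_\Omega)$ has a slope-$\le h$
decomposition, then $(\Omega,h)$ is adapted.}

\pf Write $H$, $M$ and $V$ for the modules of Lemma 3.2.1. Choose $Q_0$ of slope
$\le h$ such that $q_0=Q_0^*(U)$ kills $H_{\le h}$. Let $Q$ be any polynomial of
slope $\le h$, and put $q=Q^*(U)$. Given $x\in M$, write its image in $V$ as
$qy$. Then $q\partial y=0$, so $\partial y\in H_{\le h}$ and $\partial(q_0y)=0$.
Lift $q_0y$ to $x'\in M$; then $q_0x-qx'\in\iota(H)$. Since
$q_0H=H_{>h}\subset qH$, we obtain $q_0^2x\in qM$. Thus $Q_0^2M\subset QM$ for
every $Q$ of slope $\le h$.

Each maximal ideal $\mathfrak{n}$ of $\sO(\Omega)_h$ contains such a $Q$, namely
the minimal polynomial over $\Q_p$ of $X\bmod\mathfrak{n}$. Using its powers, we
find $Q_0^2M\subset\bigcap_j\mathfrak{n}^jM$ for all $\mathfrak{n}$. By Krull's
intersection theorem, $Q_0^2M=0$. $\square$

\medskip
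Hansen's space is glued from the spectra of the Hecke algebras acting on modules
$H^*(Y,\sD_\Omega)_{\le h}$, along the maps given by shrinking $\Omega$ and
lowering $h$. By Propositions 4.4.1 and 3.2.3, these spectra are our open
affinoids $\sX_{\Omega,h}$, and these maps are their inclusions. His pairs
$(\Omega,h)$ index an admissible covering of a hypersurface in
$\sW\times\mathbb{A}^1$, which contains every point $(\lambda,\phi(U)^{-1})$
arising from a finite-slope eigenpacket. By part ii., the corresponding
$\sX_{\Omega,h}$ therefore cover $\sX$ admissibly. So the two spaces, and their
sheaves, coincide.

\end{document}
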